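\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Uniqueness of mean estimates in graphical Gaussian models with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

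\begin{document}
\maketitle

\begin{abstract}
Gehrmann and Lauritzen characterized the equality constraints on the mean of a colored graphical Gaussian model under which maximum likelihood reduces to least squares, and they expected Behrens--Fisher phenomena in the remaining cases. We give a necessary and sufficient condition, valid for every coloring and every linear mean space, for the maximum likelihood estimate to be unique for all data. For concentration models it says that a certain index is at most one, whereas their condition says that the index is zero. For vertex regular colorings and mean spaces which respect the vertex colors and contain the constants, we reduce the condition to linear algebra and show that it also characterizes when the likelihood ratio statistic is pivotal. For general colorings we prove that it is coNP-hard to decide.
\end{abstract}

\section{Introduction}

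Colored graphs describe Gaussian models in which conditional independence is combined with equalities among parameters [H{\o}jsgaard and Lauritzen (2008)]. The equalities may concern concentrations (RCON models) or partial correlations (RCOR models), or they may come from a group of permutations (RCOP models). Recent work on these models has dealt with normalizing constants [Chojecki et al.\ (2026)] and with the number of observations needed for estimation [Homs, Kuznetsova and Stolz (2026)].

Here we are interested in the mean. Gehrmann and Lauritzen (2012) took it to be constant on the sets of a partition $\cM$ of the variables. Building on Kruskal (1968), they showed that the maximum likelihood estimator (MLE) $\hat\mu$ equals the least-squares estimator $\mu^*$ exactly when $\cM$ refines the vertex coloring and is equitable for each edge color. For linear patterns in the covariance matrix, explicit solutions were characterized by Szatrowski (1980).

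The smallest model violating the condition is the Behrens--Fisher problem, whose likelihood can have several maxima [Sugiura and Gupta (1987), Buot, Ho\c{s}ten and Richards (2007), Drton (2008)]. Gehrmann and Lauritzen ended their article with the expectation that nonuniqueness of the MLE, and a lack of similar tests, would accompany failure of their condition in general. They also asked for exact distributions of likelihood ratio statistics for the mean.

We extend their theorem by determining when the MLE is unique. There are three main results.

First, to every RCON or RCOR model and every linear mean space we attach an index $\kappa\ge0$, and we prove that the MLE is unique for all data if and only if $\kappa\le1$ (Theorem~\ref{thm:index}). In RCON models the condition of Gehrmann and Lauritzen is the case $\kappa=0$.

Second, we make the criterion explicit when the coloring is vertex regular and the mean space lies between the constant vectors and the vectors constant on vertex color classes (Theorem~\ref{thm:regular}). Either the MLE is always unique, is reached in one step of generalized least squares, and gives a likelihood ratio distributed as a product of powers of beta variables; or uniqueness fails for some data and, for all large sample sizes, the null distribution of the likelihood ratio depends on the covariance matrix. The result covers all RCOP models with partitions into unions of orbits, and all uncolored graphs with arbitrary partitions. On a connected uncolored graph, the first alternative holds exactly when the variables involved in the constraints are pairwise adjacent.

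Third, we show that for arbitrary colorings it is coNP-hard to decide whether the MLE is always unique (Theorem~\ref{thm:hard}). Unless $\mathrm{P}=\mathrm{NP}$, there is thus no criterion for all colored graphs which can be checked in polynomial time.

The expectation mentioned above already fails for Frets's heads, the leading example of Gehrmann and Lauritzen. The hypothesis that two sons have the same mean head breadth violates their condition. We shall see that its MLE is nevertheless unique and its likelihood ratio test is a paired $t$-test.

\section{Preliminaries and notation}

\subsection{Colored graphs and their models}

Let $G=(V,E)$ be an undirected graph with $p=|V|$ vertices. A \emph{coloring} $(\cV,\cE)$ consists of partitions of $V$ and of $E$ into color classes. For $u\in\cV$ let $T^u$ be the diagonal indicator matrix of $u$, and for $u\in\cE$ let $T^u$ be the adjacency matrix of $(V,u)$. Symmetric matrices carry the inner product $\tr(HJ)$ and the associated norm $\|\cdot\|$. We write $\cS^+$ for the positive definite matrices, and $L^+=L\cap\cS^+$ for a linear space $L$ of symmetric matrices.

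A model restricts the concentration matrix $K=\Sigma^{-1}$ to a set $\cK$. In the RCON model,
\[
\cK=L^+,\qquad L=\spn\{T^u:u\in\cV\cup\cE\}.
\]
In the RCOR model the diagonal of $K$ is constant on vertex color classes, and the partial correlations are constant on edge color classes and vanish outside $E$. In both cases $\cK$ is a connected real analytic submanifold which is closed in $\cS^+$; for RCOR models this is seen by using the diagonal entries and the partial correlations as coordinates. An RCOP model is an RCON model whose color classes are the orbits of a group $\Gamma$ of automorphisms of $G$. Then $L$ consists of all $\Gamma$-invariant symmetric matrices with zeros at the nonadjacent pairs. Uncolored graphs correspond to the trivial group.

The mean $\mu$ is restricted to a linear space $\Omega\subseteq\R^V$. We call $\Omega$ \emph{invariant} if $K\Omega\subseteq\Omega$ for all $K\in\cK$. For a partition $\cM$ of $V$, let $\Omega(\cM)$ be the space of vectors constant on each set of $\cM$. The pair $(\cM,\cE)$ is \emph{vertex regular} if, for each edge color, any two vertices in the same set of $\cM$ have equally many neighbors through that color in each set of $\cM$. The theorem of Gehrmann and Lauritzen (2012) rests on the following equivalence, contained in their Propositions 3, 4, 5 and 7.

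\begin{theorem}[Gehrmann and Lauritzen]\label{thm:GL}
In the RCON or RCOR model with coloring $(\cV,\cE)$, the space $\Omega(\cM)$ is invariant if and only if $\cM$ is finer than $\cV$ and $(\cM,\cE)$ is vertex regular.
\end{theorem}

They also showed that $(\cV,\cE)$ is vertex regular for every RCOP model.

\subsection{The likelihood}

Throughout, we have $n>p$ independent observations $Y^1,\dots,Y^n$, with average $\bar y$ and empirical covariance matrix $S$ (with divisor $n$). The pair $(\bar y,S)$ has a positive density on $\cD=\R^V\times\cS^+$, and by \emph{data} we mean a point of $\cD$. Up to a constant, $-2/n$ times the log-likelihood is
\[
F(\mu,K)=-\log\det K+\tr(KS)+(\bar y-\mu)^TK(\bar y-\mu).
\]
If the eigenvalues of $S$ are at least $c>0$ and those of $K$ are $\lambda_i$, then
\[
F\ge\sum_i(c\lambda_i-\log\lambda_i)+|\bar y-\mu|^2\min_i\lambda_i.
\]
The sublevel sets of $F$ in $\Omega\times\cK$ are therefore compact, locally uniformly in the data. In particular an MLE, that is, a minimizer $(\hat\mu,\hat K)$ of $F$, exists.

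Put $r=\bar y-\mu$ and $R=S+rr^T$. The likelihood equations are
\begin{equation}\label{eq:lik}
Kr\perp\Omega,\qquad \tr\{H(R-\Sigma)\}=0\quad\text{for all $H$ tangent to $\cK$ at $K$.}
\end{equation}
As $\cK$ is a cone, we may take $H=K$. Every solution therefore satisfies
\begin{equation}\label{eq:trace}
\tr(KS)+r^TKr=p,\qquad F(\mu,K)=\log\det\Sigma+p.
\end{equation}

\section{Uniqueness of the maximum likelihood estimator}

\subsection{The manifold of solutions}

Let $\cZ$ be the set of all $(\mu,K,r,R)$ with $(\mu,K)\in\Omega\times\cK$ which satisfy (\ref{eq:lik}) and $R-rr^T\in\cS^+$. Define
\[
\Phi:\cZ\to\cD,\qquad \Phi(\mu,K,r,R)=(\mu+r,\,R-rr^T).
\]
The fiber of $\Phi$ over given data is the set of solutions of their likelihood equations, so $\Phi$ is onto.

For fixed $(\mu,K)$, equations (\ref{eq:lik}) define an affine space of pairs $(r,R)$. It has codimension $\dim\Omega+\dim\cK$ and varies analytically with $K$. The condition $R-rr^T\in\cS^+$ selects an open convex subset containing $(0,\Sigma)$. Hence $\cZ$ is a \emph{connected} analytic manifold with the same dimension as $\cD$.

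A first consequence is that equality of $\hat\mu$ and $\mu^*$ obeys a zero--one law.

\begin{proposition}\label{prop:zeroone}
Consider an RCON or RCOR model. If $\Omega$ is invariant, every solution of the likelihood equations has $\mu=\mu^*$. Otherwise, with probability one, no solution has $\mu=\mu^*$.
\end{proposition}

\begin{proof}
We have $\mu=\mu^*$ exactly when $r\perp\Omega$. If $\Omega$ is invariant, this is equivalent to $Kr\perp\Omega$, which is Kruskal's argument. Otherwise there are $K\in\cK$ and arbitrarily small $r$ with $Kr\perp\Omega$ but $r\not\perp\Omega$, and then $(0,K,r,\Sigma)\in\cZ$. So $r\perp\Omega$ defines a proper analytic subset of the connected manifold $\cZ$. This subset has measure zero, and so has its image under $\Phi$.
\end{proof}

\subsection{A criterion for all colorings}

Fix a point of $\cZ$, a vector $w\in\Omega$, and a curve $K_t$ in $\cK$ with $K_0=K$ and with first and second derivatives $H$ and $\ddot K$ at zero. The second derivative of $F(\mu+tw,K_t)$ at zero is $\cI(w,H)-\cC(w,H)$, where
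\begin{align*}
\cI(w,H)&=2w^TKw+\tr(\Sigma H\Sigma H),\\
\cC(w,H)&=4w^THr+\tr\{\ddot K(\Sigma-R)\}.
\end{align*}
Given $H$, the matrix $\ddot K$ is determined up to a tangent vector, so $\cC$ is well defined by (\ref{eq:lik}). The form $\cI$ is twice the Fisher information of one observation.

\begin{definition}
The \emph{index} $\kappa$ of the model is the supremum of $\cC(w,H)/\cI(w,H)$ over all points of $\cZ$ and all nonzero tangent vectors $(w,H)$.
\end{definition}

The comparison of observed and expected information in curved exponential families goes back to Efron (1978). In the next theorem, the passage from local to global uniqueness is the argument of M\"akel\"ainen, Schmidt and Styan (1981). The necessity of a curvature bound is in the spirit of the Bunt--Motzkin theorem on sets with unique nearest points; Bauschke et al.\ (2009) give a version of that theorem for Bregman distances.

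\begin{theorem}\label{thm:index}
For an RCON or RCOR model and a linear mean space $\Omega$, the following are equivalent:
\begin{enumerate}
\item[(i)] the MLE is unique for all data;
\item[(ii)] the likelihood equations have exactly one solution for all data;
\item[(iii)] the likelihood equations have exactly one solution with probability one;
\item[(iv)] $\kappa\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i) and (iii).

Assume (i), and let $\psi:\cD\to\cZ$ send the data to the point given by their MLE. This map is continuous, by uniqueness and the locally uniform compactness of sublevel sets. It is injective because $\Phi\circ\psi$ is the identity. By invariance of domain its image is open. The image is also closed, being the set of fixed points of $\psi\circ\Phi$. Since $\cZ$ is connected, $\psi$ is onto. Thus every solution is the MLE, and (ii) holds.

Suppose next that $\kappa>1$. The points of $\cZ$ at which the Hessian of $F$ has a negative direction then form a nonempty open set. Since $\Phi$ is onto, Sard's theorem shows that it has a regular point, and by analyticity and connectedness the regular points are dense. The image of our open set therefore has nonempty interior. For data in this image there is a solution which is not an MLE, so (iii) fails.

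Finally assume (iv). If $(\mu,K,r,R)\in\cZ$, then also $(\mu,K,tr,\Sigma+t(R-\Sigma))\in\cZ$ for some $t>1$. This change multiplies $\cC$ by $t$ and preserves $\cI$. Hence $\cC\le\cI/t$ at the original point, and every critical point of $F$ is a nondegenerate local minimum. Each sublevel set is compact and so contains finitely many critical points, and every trajectory of the negative gradient flow converges to one of them. Their basins of attraction partition the connected manifold $\Omega\times\cK$ into open sets. There is thus only one critical point, which gives (ii).
\end{proof}

\subsection{The index of an RCON model}

Let $L$ be any linear space of symmetric matrices with $L^+\neq\varnothing$. Call $r$ \emph{admissible} for $K\in L^+$ if $Kr\perp\Omega$ and
\begin{equation}\label{eq:adm}
r^TJr<\tr(\Sigma J)\qquad\text{for all nonzero positive semidefinite $J\in L$.}
\end{equation}
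Condition (\ref{eq:adm}) holds if and only if the affine space $\Sigma-rr^T+L^\perp$ meets $\cS^+$. Indeed, a matrix $S$ in the intersection gives $\tr(\Sigma J)-r^TJr=\tr(SJ)>0$, and if the intersection is empty, a separating hyperplane gives a matrix $J$ violating (\ref{eq:adm}). Define
\begin{equation}\label{eq:beta}
\beta(L,\Omega)=\sup\frac{2(w^THr)^2}{(w^TKw)\,\tr(\Sigma H\Sigma H)},
\end{equation}
where $K\in L^+$, the vector $r$ is admissible for $K$, and $w\in\Omega$ and $H\in L$ are nonzero. We set $\beta=0$ if $\Omega=\{0\}$. Allowing equality in (\ref{eq:adm}) does not change the supremum, since $r$ can be shrunk slightly.

\begin{proposition}\label{prop:beta}
In an RCON model, $\kappa^2=\beta(L,\Omega)$. Moreover, $\kappa=0$ if and only if $\Omega$ is invariant.
\end{proposition}

\begin{proof}
By the equivalence just shown, the pairs $(K,r)$ which occur in $\cZ$ are the admissible ones. We may take $\ddot K=0$, so that $\cC=4w^THr$. Maximizing $\cC/\cI$ over scalar multiples of $w$ gives the square root of the ratio in (\ref{eq:beta}).

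If $\Omega$ is invariant, then $r\perp\Omega$ and $Hw\in\Omega$, so $\beta=0$. Conversely, every $r\perp\Omega$ with $|r|<1$ is admissible for $K=I$. Hence $\beta=0$ forces $H\Omega\subseteq\Omega$ for all $H\in L$.
\end{proof}

Even when $\kappa>1$, multiple solutions are rare in large samples if the mean is correctly specified. This is known for Behrens--Fisher problems [Eaton and Freedman (2000), Buot, Ho\c{s}ten and Richards (2007), Drton (2008)]. The following bound holds for every RCON model and is uniform in the parameters.

\begin{corollary}
In an RCON model let $q=p-\dim\Omega\ge1$. If the true mean lies in $\Omega$, the probability that the likelihood equations have more than one solution is at most
\[
P\{\mathrm{Beta}(q/2,(n-q)/2)\ge1/p\}.
\]
\end{corollary}

\begin{proof}
Let $s=\min_{\nu\in\Omega}(\bar y-\nu)^TS^{-1}(\bar y-\nu)$. By the distribution of Hotelling's statistic [Anderson (2003), Chapter 5], $s/(1+s)$ has the stated beta distribution. At a solution,
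\[
\rho:=r^TKr=\min_{\nu\in\Omega}(\bar y-\nu)^TK(\bar y-\nu)\le\tr(KS)\,s=(p-\rho)s,
\]
so $\rho\le ps/(1+s)$. Since $w^TKr=0$, the Cauchy--Schwarz inequality applied to $\Sigma^{1/2}H\Sigma^{1/2}$ and $K^{1/2}(wr^T+rw^T)K^{1/2}$ bounds the ratio in (\ref{eq:beta}) by $\rho$. If $s/(1+s)<1/p$, every solution is therefore a nondegenerate local minimum. Uniqueness follows as in Theorem~\ref{thm:index}.
\end{proof}

\section{Likelihood ratios and limits of models}

In this section $L$ is any linear space of symmetric matrices with $L^+\ne\varnothing$, and $\Omega\subseteq U$ are linear subspaces of $\R^V$. Let $\Lambda_n(\Omega,U)$ be $-2$ times the log-likelihood ratio for $\mu\in\Omega$ against $\mu\in U$, with $K\in L^+$ unknown. We call it \emph{pivotal} if its distribution is the same for all $(\mu,K)\in\Omega\times L^+$.

\subsection{The mean of the likelihood ratio statistic}

We shall detect dependence on $K$ through the Bartlett correction. General expansions of this kind are due to Lawley (1956); we derive the required case directly.

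For $K\in L^+$, let $H_1,H_2,\dots$ be an orthonormal basis of $\Sigma^{1/2}L\Sigma^{1/2}$, and let $\pi$ be the orthogonal projection onto this space of matrices. Let $P$ be the matrix of the orthogonal projection onto $(K^{1/2}\Omega)^\perp$, and let $q=\tr P$. Put
\begin{equation}\label{eq:b}
b(K;L,\Omega)=q+\sum_i\|PH_iP\|^2-\tfrac12\|\pi P\|^2+2\sum_i\tr\{(\pi P-P)H_i^2\}.
\end{equation}

\begin{proposition}\label{prop:bartlett}
If the true parameter is $(\mu,K)\in\Omega\times L^+$, then
\[
\Ex\Lambda_n(\Omega,\R^V)=q+b(K;L,\Omega)/n+o(1/n).
\]
\end{proposition}

\begin{proof}
After an affine change of variables, $\mu=0$ and $K=I$. Let $\tilde K(S)$ minimize $-\log\det K+\tr(KS)$ over $L^+$, and let $\gamma(S)$ be the minimum value. The gradient of $\gamma$ is $\tilde K$. With $D=S-I$, the equation $\pi(\tilde K^{-1})=\pi S$ gives
\begin{equation}\label{eq:X}
X:=\tilde K(S)-I=-\pi D+\pi\{(\pi D)^2\}+O(\|D\|^3).
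\end{equation}
We have $\Lambda_n=n\lambda(\bar y,S)$, where
\[
\lambda(y,S)=\min_{\nu\in\Omega}\gamma\{S+(y-\nu)(y-\nu)^T\}-\gamma(S).
\]
For the data $(0,I)$ the minimizer of $F$ is unique and nondegenerate under both hypotheses, so $\lambda$ is analytic near $(0,I)$. It is even in $y$ and vanishes at $y=0$. Its quadratic part in $y$ is
\[
y^TQ(S)y=\min_{\nu\in\Omega}(y-\nu)^T\tilde K(S)(y-\nu),
\]
and expansion of this Schur complement yields
\[
\tr Q(S)=q+\tr(PX)-\tr\{PX(I-P)X\}+O(\|D\|^3).
\]
By (\ref{eq:X}), $\gamma(I+rr^T)-\gamma(I)=|r|^2-\frac12\|\pi(rr^T)\|^2+O(|r|^6)$. At $S=I$ the minimizing residual is thus $Py+O(|y|^3)$, and
\begin{equation}\label{eq:lambda}
\lambda(y,S)=y^TQ(S)y-\tfrac12\sum_i(y^TPH_iPy)^2+O(|y|^4\|D\|+|y|^6).
\end{equation}

The data fall outside a fixed neighborhood of $(0,I)$ with exponentially small probability. Since $\tr(\tilde KS)=p$, we have
\[
0\le\Lambda_n\le n\bar y^T\tilde K\bar y\le pn\,\bar y^TS^{-1}\bar y,
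\]
and the last variable has bounded second moment as $n\to\infty$. We may therefore take expectations in the expansions above.

The vector $\sqrt n\,\bar y$ is standard Gaussian and independent of $D$. Also $\Ex D=-I/n$, $\Ex\|D\|^3=O(n^{-3/2})$ and $\Ex\{\tr(H_iD)\tr(H_jD)\}=2\delta_{ij}/n+O(n^{-2})$. The coefficient of $1/n$ in $\Ex\Lambda_n$ is consequently
\[
q+2\sum_i\tr\{(\pi P)H_i^2\}-2\sum_i\bigl\{\tr(PH_i^2)-\|PH_iP\|^2\bigr\}
-\tfrac12\sum_i\bigl\{(\tr PH_i)^2+2\|PH_iP\|^2\bigr\},
\]
which equals (\ref{eq:b}).
\end{proof}

As $\Lambda_n(\Omega,U)=\Lambda_n(\Omega,\R^V)-\Lambda_n(U,\R^V)$, it follows that if $\Lambda_n(\Omega,U)$ is pivotal for infinitely many $n$, then
\[
b_U(K;L,\Omega):=b(K;L,\Omega)-b(K;L,U)
\]
does not depend on $K$. We shall use the following test for constancy.

\begin{proposition}\label{prop:rotate}
Suppose that $I\in L$, and let $\pi$ be the orthogonal projection onto $L$. Let $f,f'$ be orthonormal vectors, both orthogonal to a subspace $\Omega_*$, and put
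\begin{equation}\label{eq:rot}
\Omega_\varphi=\Omega_*\oplus\spn\{f\cos\varphi+f'\sin\varphi\}.
\end{equation}
If $b(I;L,\Omega_\varphi)$ is constant for $\varphi$ in an open interval, then
\begin{equation}\label{eq:balance}
\|\pi(ff^T-f'f'^T)\|=\|\pi(ff'^T+f'f^T)\|.
\end{equation}
\end{proposition}

\begin{proof}
With $w=f\cos\varphi+f'\sin\varphi$, the matrix $P$ is a constant matrix minus
\[
ww^T=\tfrac12\{(ff^T+f'f'^T)+(ff^T-f'f'^T)\cos2\varphi+(ff'^T+f'f^T)\sin2\varphi\}.
\]
Thus $b$ is a trigonometric polynomial in $\varphi$. The terms of (\ref{eq:b}) which are quadratic in $ww^T$ sum to
\[
\sum_i(w^TH_iw)^2-\tfrac12\|\pi(ww^T)\|^2=\tfrac12\|\pi(ww^T)\|^2.
\]
The coefficient of $\cos4\varphi$ is therefore $1/16$ times the difference of the squares of the two sides of (\ref{eq:balance}).
\end{proof}

\subsection{Limits}

Keep $U$ fixed. We call $(L',\Omega')$ a \emph{limit} of $(L,\Omega)$ if $L'$ contains a positive definite matrix and there are invertible matrices $g_m$ with
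\[
g_mU=U,\qquad g_m^TLg_m\to L',\qquad g_m^{-1}\Omega\to\Omega'.
\]
Here convergence of subspaces means convergence of their orthogonal projections. A limit of a limit is again a limit.

\begin{proposition}\label{prop:limit}
Let $(L',\Omega')$ be a limit of $(L,\Omega)$. Then $\beta(L',\Omega')\le\beta(L,\Omega)$. If $b_U(\cdot\,;L,\Omega)$ is constant, then $b_U(\cdot\,;L',\Omega')$ equals the same constant.
\end{proposition}

\begin{proof}
The change of variables $y\mapsto g^{-1}y$ replaces $K$ by $g^TKg$. It preserves admissibility, the ratio in (\ref{eq:beta}) and likelihood ratios, hence also $\beta$ and $b$. Every positive definite $K\in L'$ is a limit of positive definite matrices $K_m\in L_m:=g_m^TLg_m$. The second assertion now follows from the continuity of (\ref{eq:b}).

For the first, take $K,r,w,H$ as in (\ref{eq:beta}) for $(L',\Omega')$. Approximate them by $K_m,H_m\in L_m$, $w_m\in g_m^{-1}\Omega$ and $r_m$ with $K_mr_m\perp g_m^{-1}\Omega$. Choose $S\in\cS^+$ with $S+rr^T-K^{-1}\perp L'$, and let $\pi_m$ be the projection onto $L_m$. The matrices
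\[
S-\pi_m(S+r_mr_m^T-K_m^{-1})\in K_m^{-1}-r_mr_m^T+L_m^\perp
\]
converge to $S$. Hence $r_m$ is admissible for large $m$, and the ratios in (\ref{eq:beta}) converge.
\end{proof}

\section{Vertex regular colorings}

We now consider the RCON model of a vertex regular coloring $(\cV,\cE)$ and put $U=\Omega(\cV)$. This space is invariant by Theorem~\ref{thm:GL}. We study mean spaces with
\[
\one\in\Omega\subseteq U,
\]
where $\one$ is the vector of ones, and we write $N=U\cap\Omega^\perp$. Examples are the spaces $\Omega(\cM)$ with $\cM$ coarser than $\cV$. Among these, only $\cM=\cV$ satisfies the condition of Theorem~\ref{thm:GL}.

\subsection{Components and clusters}

The letter $C$ denotes a connected component of $G$, and $x_C$ is the vector $x$ with its entries outside $C$ replaced by zero. A \emph{cluster} is a minimal nonempty set of vertices which is both a union of components and a union of vertex color classes. Let $W_1,\dots,W_k$ be the clusters, let $c_j$ be the number of components in $W_j$, and let $U_j$ consist of the vectors in $U$ supported on $W_j$.

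\begin{definition}
The space $\Omega$ is \emph{compatible} with the coloring if
\begin{enumerate}
\item[(C1)] $\Omega=\bigoplus_j(\Omega\cap U_j)$, and
\item[(C2)] $\sum_C h_Ch_C^T/|C|\in L$ for every $h\in N$.
\end{enumerate}
\end{definition}

For a connected graph this says simply that $hh^T\in L$ for all $h\in N$. In general (C2) need only be checked for the vectors of a basis of $N$ and their pairwise sums, so compatibility is decided by linear algebra.

Let $\cA$ be the algebra of matrices which are block diagonal with respect to the components and map $U$ into itself. It contains $L$ and the inverses of the matrices in $L^+$. By vertex regularity, the degree is constant on vertex color classes. Hence the Laplacian $\Delta$ of $G$, the degree matrix minus the adjacency matrix, lies in $L$. The orthogonal projection $\Pi$ onto $\ker\Delta$, which averages over components, is a polynomial in $\Delta$ and so lies in $\cA$. Consequently $U=U^0\oplus U^1$, where $U^0=\Pi U$ and $U^1=(I-\Pi)U$. The space $U^0$ has the orthonormal basis $f_j=\one_{W_j}/|W_j|^{1/2}$, $1\le j\le k$.

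For $x\in U_j$ and $C\subseteq W_j$ put
\[
a_C=(|C|/|W_j|)^{1/2},\qquad x^C=x_C/a_C,
\]
so that $x=\sum_Ca_Cx^C$ and $\sum_Ca_C^2=1$. If $x,y\in U_j$, their entrywise product lies in $U$, and its image under $\Pi$ is constant on $W_j$. This says that $(x^C)^Ty^C=x^Ty$. More generally,
\begin{equation}\label{eq:copy}
Jy^C=(Jy)^C,\qquad (x^C)^TJy^C=x^TJy\qquad(J\in\cA).
\end{equation}
Each component of $W_j$ thus carries an isometric copy of $U_j$. For $x,y\in U_j$ define
\[
x*y=\tfrac12\sum_{C\subseteq W_j}\{x^C(y^C)^T+y^C(x^C)^T\}.
\]
By (\ref{eq:copy}), for $z\in U$ and symmetric $J\in\cA$,
\begin{equation}\label{eq:star}
(x*y)z=\tfrac12\{(y^Tz)x+(x^Tz)y\},\qquad \tr\{J(x*y)\}=c_j\,x^TJy.
\end{equation}
In particular $x*y\in\cA$. Under (C1), $N$ is the sum of the spaces $N_j=N\cap U_j$, and (C2) says that $h*h\in L$ for all $j$ and all $h\in N_j$.

\subsection{Compatible mean spaces}

The estimator below is a covariance adjustment of the kind familiar from the growth curve model with unrestricted covariance [Khatri (1966)]. Let $(\tilde\mu,\tilde K)$ be the MLE under $\mu\in U$, so that $\tilde\mu$ is obtained by averaging $\bar y$ over vertex color classes. For each $j$ with $q_j=\dim N_j>0$, let the columns of $A_j$ be a basis of $N_j$. Terms with $q_j=0$ are omitted from the two sums in the next statement.

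\begin{proposition}\label{prop:suff}
If $\Omega$ is compatible, then $\kappa\le1$ and
\begin{equation}\label{eq:onestep}
\hat\mu=\tilde\mu-\sum_j\tilde\Sigma A_j(A_j^T\tilde\Sigma A_j)^{-1}A_j^T\bar y.
\end{equation}
For $(\mu,K)\in\Omega\times L^+$ there are independent variables $\zeta_j$ such that
\begin{equation}\label{eq:law}
\Lambda_n(\Omega,U)=-n\sum_jc_j\log\zeta_j,\qquad
\zeta_j\sim\mathrm{Beta}\Bigl(\frac{c_jn-q_j}2,\frac{q_j}2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $r$ be admissible for $K$, let $r_j$ be its projection onto $U_j$, and put $h_j=Kr_j$ and $\rho_j=r_j^TKr_j$. By (C1), $h_j\in N_j$. We may thus take $J=h_j*h_j$ in (\ref{eq:adm}), and obtain
\[
\rho_j^2=(h_j^Tr)^2\le\sum_{C\subseteq W_j}\{(h_j^C)^Tr\}^2=r^TJr\le\tr(\Sigma J)=c_j\rho_j.
\]
Hence $\rho_j\le c_j$. Write $w\in\Omega$ as $\sum_jw_j$ with $w_j\in\Omega\cap U_j$, and put $X=\sum_jc_j^{-1}w_j*r_j$. Then $w^THr=\tr(HX)$ for $H\in L$. Since $w_j^TKr_j=0$,
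\[
\tr(KXKX)=\sum_j\frac{\rho_j}{2c_j}\,w_j^TKw_j\le\tfrac12w^TKw.
\]
The inequality $\{\tr(HX)\}^2\le\tr(\Sigma H\Sigma H)\tr(KXKX)$ now gives $\beta\le1$.

By Theorem~\ref{thm:index}, any solution of the likelihood equations is the MLE. To construct one, now set
\[
z_j=A_j^T\bar y,\quad \Psi_j=A_j^T\tilde\Sigma A_j,\quad h_j=A_j\Psi_j^{-1}z_j,\quad
\delta_j=\tilde\Sigma h_j,\quad t_j=z_j^T\Psi_j^{-1}z_j.
\]
The vector (\ref{eq:onestep}) is $\hat\mu=\tilde\mu-\sum_j\delta_j$. It lies in $U$ and satisfies $A_j^T\hat\mu=0$ for all $j$, so it lies in $\Omega$. Define $\hat\Sigma=\tilde\Sigma+\sum_jc_j^{-1}\delta_j*\delta_j$. On each component this is an update of rank at most one, and (\ref{eq:copy}) gives
\[
\hat K=\tilde K-\sum_j\frac{h_j*h_j}{c_j+t_j}\in L^+,\qquad
\frac{\det\hat\Sigma}{\det\tilde\Sigma}=\prod_j(1+t_j/c_j)^{c_j}.
\]
The residual is $r=e+\sum_j\delta_j$, with $e=\bar y-\tilde\mu\in U^\perp$. As $\hat Ke\in U^\perp$ and $\hat K\delta_j$ is a multiple of $h_j$, we have $\hat Kr\perp\Omega$. For $J\in L$, the likelihood equations under $U$ and (\ref{eq:star}) yield
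\[
\tr\{J(S+rr^T)\}=\tr\{J(S+ee^T)\}+\sum_j\delta_j^TJ\delta_j=\tr(J\hat\Sigma).
\]
So (\ref{eq:lik}) holds. By (\ref{eq:trace}), the identity in (\ref{eq:law}) holds with $\zeta_j=(1+t_j/c_j)^{-1}$.

It remains to find the distribution of the $\zeta_j$. Form $A_j^C$ column by column. Under the hypothesis, the $c_jn$ vectors $Z_{iC}=(A_j^C)^TY^i$, $C\subseteq W_j$, are independent with distribution $\mathcal N(0,A_j^T\Sigma A_j)$, and different clusters are independent. By polarization $x*y\in L$ for $x,y\in N_j$. The likelihood equations under $U$ for these matrices give
\[
nc_j\Psi_j=\sum_{i,C}(Z_{iC}-a_Cz_j)(Z_{iC}-a_Cz_j)^T,\qquad
\sqrt n\,z_j=\sum_{i,C}\frac{a_C}{\sqrt n}Z_{iC}.
\]
The squares of the coefficients in the last sum add up to one. Hence $nc_j\Psi_j$ is Wishart with $c_jn-1$ degrees of freedom and independent of $\sqrt n\,z_j\sim\mathcal N(0,A_j^T\Sigma A_j)$. Since $t_j/c_j=nz_j^T(nc_j\Psi_j)^{-1}z_j$, the distribution of Hotelling's statistic gives (\ref{eq:law}).
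\end{proof}

\begin{remark}\label{rem:connected}
If $G$ is connected, (\ref{eq:copy}) and (\ref{eq:star}) are trivial. Proposition~\ref{prop:suff} and its proof then apply to any coloring and any invariant space $U\supseteq\Omega$ such that $hh^T\in L$ for all $h\in U\cap\Omega^\perp$. In that case $\tilde\mu$ is the orthogonal projection of $\bar y$ onto $U$.
\end{remark}

\subsection{Incompatible mean spaces}

For the converse we examine the model near the singular matrix $\Delta$, where a rescaling reduces it to a simpler one.

\begin{proposition}\label{prop:nec}
If $\Omega$ is not compatible, then $\kappa>1$ and $b_U(K;L,\Omega)$ depends on $K$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:beta}, \ref{prop:rotate} and \ref{prop:limit}, it suffices to find limits $(L',\Omega_\varphi)$ of $(L,\Omega)$ of the form (\ref{eq:rot}), for $\varphi$ in an open interval, such that $I\in L'$, equation (\ref{eq:balance}) fails for $L'$, and $\beta(L',\Omega_\varphi)>1$ for some $\varphi$.

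\emph{The space $L'$.} Let $B\in\cA$ be the Moore--Penrose inverse of $\Delta^{1/2}$, and let $g=\varepsilon^{-1}\Pi+B$. Then $g^{-1}=\varepsilon\Pi+\Delta^{1/2}$ and $gU=U$. For $J\in L$ we have $J\one\in U$, so
\[
L=\{\diag(x):x\in U\}\oplus L_0,\qquad L_0=\{J\in L:J\one=0\}.
\]
A matrix $J\in L_0$ is block diagonal, so $J\Pi=0$ and $gJg=BJB$. For $x\in U_j\cap U^1$ we have $\Pi\diag(x)\Pi=0$. As $\varepsilon\to0$, therefore,
\[
\varepsilon\,g\diag(x)g\to2|W_j|^{-1/2}(Bx)*f_j,\qquad
\varepsilon^2g\diag(\one_{W_j})g\to f_j*f_j.
\]
Since $B$ is invertible on $U_j\cap U^1$, it follows that $gLg$ converges to
\[
L'=\bigoplus_j\{x*f_j:x\in U_j\}\oplus BL_0B\subseteq\cA.
\]
Here the sum is direct and has the dimension of $L$, because $(x*f_j)f_j$ determines $x$, the space $BL_0B$ annihilates $U^0$, and $J\mapsto BJB$ is injective on $L_0$. Note that $I=\Pi+B\Delta B\in L'$. At the same time $g^{-1}\Omega$ converges to
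\[
\Omega'=(\Omega\cap U^0)\oplus\Delta^{1/2}\Omega.
\]
From now on $\pi$ is the projection onto $L'$.

\emph{Transformations preserving $L'$.} Let $x\in U_j$ with $f_j^Tx\ne-1$, and put $Q=\sum_{C\subseteq W_j}x^C(f_j^C)^T$. As $Q^2=(f_j^Tx)Q$, the matrix $I+Q$ is invertible. For $J\in L'$,
\[
(I+Q)^TJ(I+Q)=J+2(Jx)*f_j+(x^TJx)\,f_j*f_j\in L'.
\]
On $U$, the matrix $I+Q$ sends $f_j$ to $f_j+x$ and fixes the vectors orthogonal to $f_j$. We call such a map a \emph{move}. Applying moves to $\Omega'$ and passing to limits produces further limits of $(L,\Omega)$ with the same space $L'$.

\emph{Case 1: (C1) holds and (C2) fails.} Since $\one\in\Omega$, we have $U^0\subseteq\Omega$. Choose $j$ and $h\in N_j$ with $h*h\notin L$. Put $c=c_j$, $f=f_j$ and $f'=Bh/|Bh|$. Then $f\in\Omega'$ and $f'\perp\Omega'$. Moreover,
\begin{equation}\label{eq:notin}
f'*f'\notin L'.
\end{equation}
Otherwise this matrix, which annihilates $U^0$, would lie in $BL_0B$, and multiplication by $\Delta^{1/2}$ on both sides would give $h*h\in L_0$.

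The matrix $f'*f'$ is an orthogonal projection of rank $c$. For positive semidefinite $J\in L'$ we thus have
\[
c\,f'^TJf'=\tr\{J(f'*f')\}\le\tr J.
\]
Equality requires $J=(f'*f')J(f'*f')=(f'^TJf')\,f'*f'$, which by (\ref{eq:notin}) means $J=0$. The set of such $J$ with trace one is compact, so $r=tf'$ is admissible for $K=I$ for some $t^2>c$. Take $w=f$ and $H=f*f'$. Then $w^THr=t/2$ and $\|H\|^2=c/2$, whence $\beta(L',\Omega')\ge t^2/c>1$.

The moves $f\mapsto f\cos\varphi+f'\sin\varphi$, $|\varphi|<\pi/2$, turn $\Omega'$ into a family (\ref{eq:rot}). By (\ref{eq:star}),
\[
\pi(ff^T)=\frac{f*f}c,\qquad \pi(ff'^T+f'f^T)=\frac{2f*f'}c,\qquad \pi(f'f'^T)=\frac{\pi(f'*f')}c.
\]
The first two have squared norms $1/c$ and $2/c$. The third is orthogonal to the first, and by (\ref{eq:notin}) its squared norm is less than $1/c$. So (\ref{eq:balance}) fails.

\emph{Case 2: (C1) fails.} We first reach a mean space $\Omega^0\oplus\Omega^1$, where $\Omega^1\subseteq U^1$ and $\Omega^0$ is a proper subspace of $U^0$ containing a vector whose coordinates in the basis $(f_j)$ are all nonzero. If $U^0\not\subseteq\Omega$, then $\Omega'$ is already of this form, because $\one\in\Omega$.

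Suppose that $U^0\subseteq\Omega$. The matrix $\Delta^{1/2}$ is invertible on $U^1$ and commutes with restriction to clusters. As (C1) fails, $\Delta^{1/2}\Omega$ contains a vector $\sum_jx_j$, with $x_j\in U_j\cap U^1$, such that $x_1\notin\Delta^{1/2}\Omega$, say. Apply the moves $f_j\mapsto f_j+x_j$ for all $j$. The resulting space $\Omega''$ contains $\sum_jf_j$ but not $f_1$. Then apply the moves $f_j\mapsto\varepsilon f_j$ for all $j$ and let $\varepsilon\to0$. The limit $(\Omega''\cap U^0)\oplus(I-\Pi)\Omega''$ has the required form.

Now $\Omega^0$ is not spanned by a subset of the $f_j$. It therefore has an echelon basis
\[
f_i+\sum_{j\notin I_0}\alpha_{ij}f_j,\qquad i\in I_0,
\]
in which some $\alpha_{ij}$ is nonzero. Relabel so that $1\in I_0$, $2\notin I_0$ and $\alpha_{12}\ne0$. Multiply $f_i$ by $\varepsilon^{-1}$ for $i\in I_0\setminus\{1\}$, multiply $f_j$ by $\varepsilon$ for $j\notin I_0\cup\{2\}$, and multiply $f_2$ by $(\tan\varphi)/\alpha_{12}$. As $\varepsilon\to0$ we obtain a family (\ref{eq:rot}) with $f=f_1$, $f'=f_2$ and $0<\varphi<\pi/2$.

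Since the matrices in $L'$ are block diagonal, $\pi(f_1f_2^T+f_2f_1^T)=0$. On the other hand,
\[
H:=\pi(f_1f_1^T-f_2f_2^T)=\frac{f_1*f_1}{c_1}-\frac{f_2*f_2}{c_2}\ne0,
\]
so (\ref{eq:balance}) fails. Finally, let $r=c_1^{1/2}f_1-c_2^{1/2}f_2$ and $w=Hr=c_1^{-1/2}f_1+c_2^{-1/2}f_2$, and choose $\varphi$ with $w\in\Omega_\varphi$. Then $r\perp\Omega_\varphi$, and for positive semidefinite $J\in L'$,
\[
r^TJr=\tr\{J(f_1*f_1+f_2*f_2)\}\le\tr J.
\]
As $w^THr=|w|^2=\|H\|^2$, the choice $K=I$ gives $\beta(L',\Omega_\varphi)\ge2$.
\end{proof}

\subsection{The characterization}

Theorem~\ref{thm:index} and Propositions~\ref{prop:bartlett}, \ref{prop:suff} and \ref{prop:nec} together prove the following.

\begin{theorem}\label{thm:regular}
Consider the RCON model of a vertex regular coloring $(\cV,\cE)$ and a linear space $\Omega$ with $\one\in\Omega\subseteq\Omega(\cV)$. The following are equivalent:
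\begin{enumerate}
\item[(i)] the MLE under $\mu\in\Omega$ is unique for all data;
\item[(ii)] $\Lambda_n(\Omega,\Omega(\cV))$ is pivotal for every $n>p$;
\item[(iii)] $\Lambda_n(\Omega,\Omega(\cV))$ is pivotal for infinitely many $n$;
\item[(iv)] $\Omega$ is compatible with the coloring.
\end{enumerate}
When they hold, the MLE of the mean is (\ref{eq:onestep}) and the null distribution is (\ref{eq:law}).
\end{theorem}

For RCOP models and partitions, compatibility can be read from the graph. If $\cM$ is coarser than $\cV$, call a vertex \emph{tied} when its set in $\cM$ contains more than one vertex color class.

\begin{corollary}\label{cor:rcop}
In an RCOP model, let $\cM$ be coarser than $\cV$. The conditions of Theorem~\ref{thm:regular} hold for $\Omega(\cM)$ if and only if each set of $\cM$ lies within a cluster and any two tied vertices in the same component are adjacent.
\end{corollary}

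\begin{proof}
The first requirement restates (C1). The matrix in (C2) is invariant under $\Gamma$, so it belongs to $L$ exactly when it vanishes at all nonadjacent pairs. Every $h\in N$ vanishes at the vertices which are not tied, and a generic $h\in N$ is nonzero at all tied vertices. Hence (C2) is the second requirement.
\end{proof}

For an uncolored graph the corollary applies to every partition. The clusters are then the components, and the tied vertices are those which are not singletons of $\cM$.

\section{Arbitrary colorings}

We now show that the index of a general coloring can encode the clique number. We use the theorem of Motzkin and Straus (1965): if a graph $G_0$ with edge set $E_0$ has clique number $\omega$, then
\begin{equation}\label{eq:MS}
\max_{|x|=1}\sum_{ij\in E_0}x_i^2x_j^2=\frac\tau2,\qquad \tau=1-\frac1\omega.
\end{equation}
This identity is a standard route to the hardness of tensor norms; see, for example, Hillar and Lim (2013).

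\begin{theorem}\label{thm:hard}
Given a colored graph and a partition $\cM$, it is coNP-hard to decide whether the MLE under $\mu\in\Omega(\cM)$ is unique for all data. This holds for both RCON and RCOR models, even if all vertices have the same color and each set of $\cM$ has at most two elements.
\end{theorem}

\begin{proof}
Let $G_0$ have vertices $1,\dots,k$ and at least one edge. Let $d>k$ and $p\ge3k+2d|E_0|$ be integers, and put $\eta=k/d$. We build a graph with a \emph{core} of $3k$ vertices $u_i,v_i,v_i'$. To each $e=ij\in E_0$ corresponds one edge color class. It consists of $u_iv_j$, $u_jv_i$ and the edges of a separate copy of the complete bipartite graph $K_{d,d}$. We add isolated vertices to reach $p$ vertices in all. All vertices have the same color, so the RCON and RCOR models coincide. The partition $\cM$ consists of the pairs $\{v_i,v_i'\}$ and singletons. We claim that
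\begin{equation}\label{eq:bounds}
\frac{\tau p}{(1+\eta)(d^2+2)}\le\beta(L,\Omega(\cM))\le\frac{\tau p\,(1+2\eta)^2}{(1-\eta)^2d^2}.
\end{equation}

For $\xi\in\R^{E_0}$ let $T(\xi)=\sum_e\xi_eT^e$, and let $T_0(\xi)$ be its core block. The only nonzero blocks of $T_0(\xi)$ join the $u_i$ to the $v_i$, and they equal the weighted adjacency matrix $A(\xi)$ of $G_0$. By (\ref{eq:MS}), the operator norms satisfy
\[
\max_{|\xi|=1}\|T_0(\xi)\|_{\rm op}^2=\max_{|\xi|=|x|=1}\{x^TA(\xi)x\}^2=2\tau.
\]
If $aI+T(\theta)$ is positive semidefinite, the copies of $K_{d,d}$ force $|\theta_e|\le a/d$ for all $e$, and hence $\|T_0(\theta)\|_{\rm op}\le a\eta$.

For the lower bound, take $\xi,x$ attaining the maximum above, and let $K=I$ and $H=T(\xi)$. Let $w$ equal $x$ on the $u_i$, and let $r$ equal $tx$ on the $v_i$ and $-tx$ on the $v_i'$, with all other entries zero and $2t^2=p/(1+\eta)$. For positive semidefinite $J=aI+T(\theta)$,
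\[
r^TJr\le a(1+\eta)|r|^2=ap=\tr J.
\]
Since $(w^THr)^2=2\tau t^2$ and $\|H\|^2=2(d^2+2)$, the lower bound follows.

For the upper bound we may rescale so that $K=I+T(\theta)$, and write $H=aK+T(\xi)$. Let $r$ be admissible. Then $Kr$ vanishes outside the core, and so does $r$. Taking $J=K$ in (\ref{eq:adm}) gives $|r|^2\le p/(1-\eta)$. Write $r=r_1+r_2$ with $r_1\in\Omega(\cM)$ and $r_2\perp\Omega(\cM)$. From $Kr\perp\Omega(\cM)$ we get $|r_1|\le\eta|r|$. The vector $r_2$ vanishes on the $u_i$, and its part on the $v_i$ has norm $|r_2|/\sqrt2$. If $w_0$ is the core part of $w$, it follows that
\[
|w^THr|=|w^TT(\xi)r|\le\sqrt\tau\,(1+2\eta)\,|\xi|\,|r|\,|w_0|,\qquad
w^TKw\ge(1-\eta)|w_0|^2.
\]
On the copy of $K_{d,d}$ belonging to $e$, the matrix $\Sigma H$ has among its eigenvalues $a\pm d\xi_e/(1\pm d\theta_e)$. These differ by at least $2d|\xi_e|$, so the sum of their squares is at least $2d^2\xi_e^2$. Thus $\tr(\Sigma H\Sigma H)\ge2d^2|\xi|^2$, and (\ref{eq:bounds}) is proved.

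Given $G_0$ and an integer $m$ with $2\le m<k$, it is coNP-complete to decide whether $\omega\le m$ [Karp (1972)]. Choose
\[
d=100k^3,\qquad p=\lceil(1+2\eta)d^2(m+1)/m\rceil.
\]
Then $\eta=1/(100k^2)$, the required lower bound on $p$ holds, and the graph has polynomial size. If $\omega\ge m+1$, then $\tau\ge m/(m+1)$ and the lower bound in (\ref{eq:bounds}) exceeds one. If $\omega\le m$, the upper bound is at most
\[
\Bigl(1-\frac1{m^2}\Bigr)\frac{(1+3\eta)(1+2\eta)^2}{(1-\eta)^2}\le\exp(-k^{-2}+10\eta)<1.
\]
By Theorem~\ref{thm:index} and Proposition~\ref{prop:beta}, the MLE is unique for all data exactly when $\omega\le m$.
\end{proof}

Fixing $G_0$ and letting $d\to\infty$ with $p/d^2$ convergent, we also see from (\ref{eq:bounds}) that the indices of RCON models with mean partitions are dense in $[0,\infty)$.

\section{Examples}

Frets's data consist of the head breadths $B_1,B_2$ and lengths $L_1,L_2$ of two sons. The model used by Gehrmann and Lauritzen (2012) is the RCOP model on the cycle with edges $B_1B_2$, $B_2L_2$, $L_2L_1$, $L_1B_1$, for the group which exchanges the sons. Three hypotheses show three different kinds of behavior.

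Suppose first that only the two mean breadths are equal. By Theorem~\ref{thm:GL} and Proposition~\ref{prop:zeroone}, $\hat\mu\ne\mu^*$ almost surely. However, $\Omega^\perp$ is spanned by the contrast $h$ between $B_1$ and $B_2$, and $hh^T\in L$. By Remark~\ref{rem:connected} with $U=\R^V$, the MLE is always unique, and
\[
\hat\mu=\bar y-\frac{h^T\bar y}{h^TSh}\,\tilde\Sigma h,\qquad
\Lambda_n(\Omega,\R^V)=n\log\Bigl\{1+\frac{(h^T\bar y)^2}{h^TSh}\Bigr\},
\]
where $\tilde\Sigma$ is fitted with unrestricted mean. The test is the paired $t$-test.

Suppose next that all four means are equal. Every vertex is tied and the graph is not complete. By Corollary~\ref{cor:rcop}, there are data with more than one MLE.

Finally, take the natural hypothesis $\Omega=\Omega(\cV)$, under which $\kappa=0$. Use as coordinates the normalized sums of the breadths and of the lengths, followed by the two normalized differences. Then $L$ consists of the matrices with arbitrary diagonal, with equal entries in positions $(1,2)$ and $(3,4)$, and with zeros between the sums and the differences. The projection $P=\diag(0,0,1,1)$ belongs to $L$. For $\Sigma=\diag(1,1,s,s)$, formula (\ref{eq:b}) gives
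\[
\Ex\Lambda_n(\Omega,\R^V)=2+\frac1n\Bigl(3+\frac{s^2}{1+s^2}\Bigr)+o(1/n).
\]
Gehrmann and Lauritzen suggested that the natural hypothesis of an RCOP model might admit an explicit null distribution. This example shows that any such formula must in general involve the unknown covariance matrix.

Their second example concerns examination marks. The graph consists of the triangles \{Mechanics, Vectors, Algebra\} and \{Statistics, Analysis, Algebra\}, and the group exchanges Mechanics with Statistics and Vectors with Analysis. Add to the symmetry of the means the constraint that Vectors and Algebra have the same mean. The tied vertices are then Vectors, Algebra and Analysis. Since Vectors and Analysis are not adjacent, uniqueness fails for some data. If this one edge is added to the graph, the MLE is always unique, and (\ref{eq:law}) gives an exact test of the additional constraint.

\section{Discussion}

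In an RCON model, equality of the maximum likelihood and least-squares estimators corresponds to $\kappa=0$, and uniqueness of the MLE corresponds to $\kappa\le1$. The first condition is easy to check for every colored graph. The second is intractable in general unless $\mathrm{P}=\mathrm{NP}$, but Theorem~\ref{thm:regular} makes it explicit for the hypotheses which add constraints to the natural symmetry of the mean. For compatible hypotheses, the covariance model has to be fitted only once.

Theorem~\ref{thm:regular} concerns RCON models, and so applies to an RCOR model only when the two coincide. Its statements about testing concern the likelihood ratio. Some such restriction is needed, because for $n>p$ Hotelling's test, which ignores the graph, is similar for every linear hypothesis on the mean.

In the incompatible case we have shown that the likelihood ratio is not pivotal for all sufficiently large $n$. We do not know whether this holds for every $n>p$. We have also not treated samples with $n\le p$, for which the existence of the MLE depends on the coloring.

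\end{document}
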